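\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Alb}{\mathbb{A}}
\newcommand{\OP}{\mathbb{O}\mathbf{P}^2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GamL}{\Gamma L}
\DeclareMathOperator{\Spin}{Spin}

\title{Doubly homogeneous lines:\\ Quaternions, antiunitaries and the Cayley plane}
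\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the lines in quaternionic space whose symmetry group is transitive on unordered pairs.
This extends the classification of doubly transitive complex lines, and it includes complex lines with antiunitary symmetries.
The main tool is a quaternionic form of the Higman Pair Theorem of Iverson and Mixon.
We also show that the Cayley plane contains $n$ points with this much symmetry exactly when $n\leq10$ or $n\in\{13,18,25,27\}$.
\end{abstract}

\section{Introduction}

Let $\mathscr{L}$ be a sequence of lines through the origin of $\HH^d$, where $\HH$ denotes the quaternions.
An automorphism of $\mathscr{L}$ is a permutation of the lines that is induced by the quaternionic unitary group $\Sp(d)$.
We call $\mathscr{L}$ \textbf{doubly homogeneous} if its automorphism group is transitive on unordered pairs of lines, and \textbf{doubly transitive} if it is transitive on ordered pairs.

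For complex lines and unitary operators, double transitivity is fully understood.
The Higman Pair Theorem of Iverson and Mixon~\cite{IM1,IM2} identifies linearly dependent doubly transitive lines with the primitive idempotents of certain association schemes.
Such lines are spanned by equiangular tight frames whose phases are roots of unity, and they were classified in~\cite{DK,IM2}.
This paper lifts three restrictions of that theory at once: the scalars may be quaternions, symmetries of complex lines may be antiunitary, and pairs need not be ordered.
Tightness and roots of unity are both lost in this generality, but a complete classification remains possible.

Subsection~\ref{sub.prelim} fixes notation and records the group theory that we use.
Subsection~\ref{sub.main} states the results, Subsection~\ref{sub.context} compares them with earlier work, and Subsection~\ref{sub.outline} describes the rest of the paper.

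\subsection{Preliminaries}\label{sub.prelim}

\subsubsection{Lines and signature matrices}

Scalars act on $\HH^d$ from the right.
We write $\HH=\CC\oplus\CC\jj$, and $\TT$ and $\Sp(1)$ denote the unit complex numbers and the unit quaternions.
Conjugation on $\operatorname{Im}\HH=\RR^3$ gives the double cover $\Sp(1)\to\SO(3)$.
Lines are indexed by a set $X$ of size $n\geq3$, and $J$ is the all-ones matrix.

Doubly homogeneous lines are equiangular.
Unless they are orthogonal, unit vectors spanning them have Gram matrix $I+\mu S$, where $\mu>0$ and $S$ is a \textbf{signature matrix}: a Hermitian matrix with zero diagonal and all other entries in $\Sp(1)$.
Conversely, a signature matrix with least eigenvalue $\lambda$ determines equiangular lines for each $0<\mu\leq-1/\lambda$.
These are linearly dependent exactly when $\mu=-1/\lambda$, and then the dimension $d$ of their span is $n$ minus the multiplicity of $\lambda$.
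In that case the vectors form an \textbf{equiangular tight frame (ETF)} if and only if $S$ has two eigenvalues.
See~\cite{Wal1} for background.

All monomial matrices below have their nonzero entries in $\Sp(1)$.
We call $S$ and $MSM^*$ \textbf{equivalent} when $M$ is monomial.
The automorphism group of the lines is $\Aut S$, the group of permutations that underlie monomial matrices commuting with $S$.
It therefore suffices to classify signature matrices.
We call $S$ \textbf{complex} if it is equivalent to a matrix with entries in $\CC$.
If $S$ has entries in $\CC$, then $\Aut_\CC S$ denotes the subgroup that comes from complex monomial matrices; this is the automorphism group studied in~\cite{IM1}.

\subsubsection{Permutation groups}

We rely on two known results, both of which depend on the classification of finite simple groups.
For the first, see~\cite{Kan} and \cite[Tables~7.3 and~7.4]{Cam}.

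\begin{proposition}\label{prop.groups}
Let $G$ be a doubly homogeneous permutation group of degree $n$.
\begin{itemize}
\item[(a)]
If $G$ is not doubly transitive, then $|G|$ is odd, $n=q\equiv3\bmod4$ is a prime power, and $G=\FF_q\rtimes G_0$ with $G_0\leq\GamL(1,q)$.
\item[(b)]
If $G$ is doubly transitive, then either $G=V\rtimes G_0$, where $V=\FF_p^m$ is regular and is the unique minimal normal subgroup, or $G$ normalizes and contains one of the following doubly transitive groups, none of which has a subgroup of index $2$:
$A_n$; a simple group $\PSL(m,q)$, $\PSU(3,q)$ or $\operatorname{Sz}(q)$, or a Ree group ${}^2G_2(q)$ with $q\geq3$, in its natural action; $\Sp(2m,2)$ with $m\geq3$ on $2^{m-1}(2^m\pm1)$ points; $\PSL(2,11)$ on $11$ points; $A_7$ on $15$ points; $M_{11}$ on $11$ or $12$ points; $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$; $\operatorname{HS}$ on $176$ points; $\operatorname{Co}_3$ on $276$ points.
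\end{itemize}
\end{proposition}

We call $G$ \textbf{affine} in case (a) and in the first case of (b), and \textbf{almost simple} otherwise.
The second result is read off from the theorems of Huppert and Hering; see \cite[Appendix~1]{Lie} and \cite[Table~7.3]{Cam}.

\begin{proposition}\label{prop.hering}
Let $p$ be odd, and let $G_0\leq\operatorname{GL}(m,p)$ be transitive on nonzero vectors.
Then
\begin{itemize}
\item[(a)] $G_0\leq\GamL(1,p^m)$, or
\item[(b)] $G_0$ contains a transitive subgroup $\SL(a,r)$ with $a\geq3$ and $r^a=p^m$, or
\item[(c)] $G_0$ has a subgroup $H$ with $-1\in[H,H]$ that has no subgroup of index $2$.
\end{itemize}
\end{proposition}

In (c), $H$ is $\Sp(2a,r)$, $\SL(2,3)$, $\SL(2,5)$, $\SL(2,13)$ or $2^{1+4}{:}5$.
Notice that $-1\in G_0$ in case (a) as well.
Indeed, $p^m-1$ divides $m\,|G_0\cap\FF_{p^m}^\times|$, and $p^m-1$ is divisible by a higher power of $2$ than $m$ is.

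\subsection{Motivating example and main results}\label{sub.main}

Lines in $\HH^2$ correspond to points of the sphere $S^4$, on which $\Sp(2)$ acts as $\SO(5)$.
Inscribe a regular tetrahedron in a great $2$-sphere.
The four lines are complex, and they form the ETF that motivates~\cite{IM1}.
Now shrink the tetrahedron while lifting it along $S^4$ in an orthogonal direction.
Every permutation of the vertices is still induced by a rotation, so the lines remain doubly transitive.
However, the vertices no longer sum to zero, so the frame is not tight, and the phases of its triple products vary continuously.
The following notion accounts for this flexibility.

\begin{definition}
Let a group $\hat G$ act doubly transitively on $X$, not necessarily faithfully.
Fix distinct $o,o'\in X$, let $\hat K$ be the stabilizer of $o$, let $\hat L$ be the stabilizer of both $o$ and $o'$, and let $w\in\hat G$ swap them.
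A \textbf{key} for a homomorphism $\tau\colon\hat K\to\Sp(1)$ is a quaternion $s$ such that
\begin{itemize}
\item[(K1)] $s\tau(h)=\tau(whw^{-1})s$ for every $h\in\hat L$, and
\item[(K2)] $s=\tau(w^2)\overline{s}$.
\end{itemize}
\end{definition}

The keys form a real vector space.
Choose $g_x\in\hat G$ carrying $o$ to $x$, with $g_o=1$.
Given a key $s$, put
\[
F_s(k)=0,\qquad F_s(kwk')=\tau(k)s\tau(k')\quad(k,k'\in\hat K),
\qquad
S(\tau,s)_{xy}=F_s(g_x^{-1}g_y).
\]

\begin{theorem}[Quaternionic Higman Pair Theorem]\label{thm.keys}\
\begin{itemize}
\item[(a)]
For every unit key $s$, the matrix $S(\tau,s)$ is a signature matrix, and its automorphism group contains the action of $\hat G$.
\item[(b)]
If $S$ is a signature matrix and $G\leq\Aut S$ is doubly transitive, then $S$ is equivalent to some $S(\tau,s)$ with $\hat G$ acting as $G$.
If $S$ is not complex, one may take $\hat G$ to be a central extension of $G$ by $\{\pm1\}$, with $\tau(-1)=-1$.
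\item[(c)]
If the keys for $\tau$ form a line, then $S(\tau,s)$ has two eigenvalues for each unit key $s$.
\end{itemize}
\end{theorem}

Here $\ker\tau$ plays the role of the smaller group in a Higman pair.
Over $\CC$, condition (K2) alone confines the keys to a line, which is why tightness is automatic there.
Over $\HH$, the keys can form a space of larger dimension.

Our main result requires one more definition.
Let $q$ be an odd prime power.
A function $u$ from $\FF_q^\times$ to the unit sphere of $\operatorname{Im}\HH$ is \textbf{admissible} if $u(-x)=-u(x)$ for all $x$, and some $\Gamma\leq\GamL(1,q)$ that is transitive on $\FF_q^\times$ satisfies $u(gx)\cdot u(gy)=u(x)\cdot u(y)$ for all $g\in\Gamma$ and all $x,y$.
Equivalently, $u(g1)=R(g)v$, where $R$ is an orthogonal representation of the metacyclic group $\Gamma$ on a subspace of $\operatorname{Im}\HH$ with $R(-1)=-I$, and $v$ is a unit vector fixed by the stabilizer of $1$.
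For example, $u=\chi\jj$ is admissible for every character $\chi\colon\FF_q^\times\to\TT$ with $\chi(-1)=-1$.

\begin{theorem}[Classification]\label{thm.main}
Let $S$ be an $n\times n$ quaternionic signature matrix.
Then $\Aut S$ is doubly homogeneous if and only if $S$ is equivalent to one of the following, where formulas give the entries with $x\neq y$.
\begin{itemize}
\item[(0)]
A matrix with complex entries for which $\Aut_\CC S$ is doubly transitive.
\item[(i)]
$S_{xy}=\cos\theta+\sin\theta\,u(x-y)$, where $X=\FF_q$ with $q$ odd, $\theta\in\RR$, and $u$ is admissible.
\item[(ii)]
$S_{xy}=\chi(\det(x,y))\,\jj$, where $q$ is odd, $X$ contains one nonzero vector from each line of $\FF_q^2$, and $\chi$ is a character of $\FF_q^\times$ with $\chi(-1)=-1$.
\item[(iii)]
$S_{xy}=a+b\,v_x\overline{v_y}$, where $n\in\{4,5\}$, the $v_x\in\Sp(1)$ form a regular simplex centered at $0$, and $a,b\in\RR$ satisfy $a^2+b^2-\frac{2}{n-1}ab=1$.
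\item[(iv)]
$S_{xy}=a+b\sqrt5\,(v_x\cdot v_y)\,v_x\overline{v_y}$, where $n=6$, the $v_x\in\operatorname{Im}\HH$ are unit vectors on the six axes of an icosahedron, and $a,b\in\RR$ satisfy $a^2+b^2+\frac{2}{\sqrt5}ab=1$.
\item[(v)]
$S(\tau,s)$, where $n\in\{7,11\}$, $\hat G=\SL(2,n)$ acts on $n$ points, $\tau$ is one of the two faithful representations of $\hat K$ in $\Sp(1)$, and $s$ is one of its two unit keys.
\end{itemize}
Furthermore, $\Aut S$ is doubly transitive if and only if $S$ is equivalent to a matrix on this list, where in (i) the values of $u$ are required to lie in a plane through $0$.
\end{theorem}

Up to sign, case (0) consists of $J-I$ and the signature matrices of the lines listed in \cite[Theorem~1.3]{IM2}.
The spectra in the other cases appear in Table~\ref{table}, and they determine the dimensions of the lines.
The opening example belongs to (iii).

\begin{table}[ht]
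\begin{center}
\begin{tabular}{cll}
Case & Eigenvalues & Multiplicities\\\hline
(i) & $(q-1)\cos\theta$,\quad $-\cos\theta\pm\sqrt q\sin\theta$ & $1$, $(q-1)/2$, $(q-1)/2$\\
(ii) & $\pm\sqrt q$ & $(q+1)/2$, $(q+1)/2$\\
(iii) & $(n-1)a-b$,\quad $(n-1)b-a$,\quad $-a-b$ & $1$, $1$, $n-2$\\
(iv) & $5a+\sqrt5b$,\quad $-a+\sqrt5b$,\quad $-a-\sqrt5b$ & $1$, $2$, $3$\\
(v) & two distinct values & $(n-1)/2$, $(n+1)/2$
\end{tabular}
\end{center}
\caption{\label{table}Spectra of the matrices in Theorem~\ref{thm.main}.}
\end{table}

\begin{corollary}\label{cor.main}\
\begin{itemize}
\item[(a)]
Suppose the unitary and antiunitary symmetries of $n$ linearly dependent complex lines form a doubly homogeneous group, but the unitary symmetries are not doubly transitive.
Then $n=q\equiv3\bmod4$ is a prime power, and the lines have signature matrix $S_{xy}=e^{\ii\theta\eta(x-y)}$, where $\eta$ is the quadratic character of $\FF_q$.
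The only ETFs among these are the Paley ETFs and their Naimark complements.
\item[(b)]
If $n$ doubly homogeneous lines span $\HH^d$ and are not complex, then $n\leq2d+1$ or $(d,n)=(2,6)$.
A doubly transitive ETF that is not complex attains $n=2d+1$ whenever this is a prime power congruent to $1$ modulo $4$.
\end{itemize}
\end{corollary}

One projective space remains, namely the Cayley plane $\OP$.
We call a finite subset doubly homogeneous if its stabilizer in the isometry group $F_4$ acts doubly homogeneously on it.

\begin{theorem}\label{thm.cayley}
The Cayley plane has a doubly homogeneous subset of size $n\geq3$ if and only if $n\leq10$ or $n\in\{13,18,25,27\}$.
Every such subset with $n>10$ is a tight simplex, and hence an optimal code.
For $n=27$, the subset is unique up to isometry, and its symmetry group is $3^3{:}13$.
\end{theorem}

\subsection{Context}\label{sub.context}

Doubly transitive real lines were classified by Taylor~\cite{Tay}.
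The complex case was settled by Dempwolff and Kantor~\cite{DK} for affine groups and by Iverson and Mixon~\cite{IM2} for almost simple groups.
These results describe case (0), and we do not reprove them.
King~\cite{King} showed that the Paley ETFs are doubly homogeneous and classified the complex ETFs with $k$-homogeneous symmetry for $k\geq3$.
Corollary~\ref{cor.main}(a) supplies the case $k=2$.
Theorem~\ref{thm.keys} is Mackey's description of intertwining operators, adapted to $\HH$, and its use for classifying lines follows the strategy of~\cite{IM1,IM2}.

Several objects in Theorem~\ref{thm.main} have appeared before.
Equiangular lines in $\HH^2$ were studied by Et-Taoui~\cite{EtT} and Waldron~\cite{Wal1,Wal2}, including the six lines in (iv).
The matrix $\chi(\det(x,y))$ in (ii) is Paley's conference matrix with a more general character; see~\cite{EM} for complex skew-symmetric conference matrices.
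The tight members of (i) with $u=\chi\jj$ are quaternionic counterparts of the equi-isoclinic planes that Fickus, Iverson, Jasper and Mixon~\cite{FIJM} built from Gauss sums.
We have not found the highly symmetric frames in (v) in the literature.

Cohn, Kumar and Minton~\cite{CKM} proved with a computer that $\OP$ contains tight simplices of many sizes, including $13$, $18$, $25$ and $27$.
Theorem~\ref{thm.cayley} obtains these four sizes from finite subgroups of $F_4$.
The subgroup $3^3{:}13$ comes from work of Alekseevskii~\cite{Ale}, and Gaifullin~\cite{Gai} used its action on $\OP$ in his study of $27$-vertex triangulations.
We claim no priority for its $27$-point orbit, only for the characterization above.

\subsection{Outline}\label{sub.outline}

Section~\ref{sec.keys} proves Theorem~\ref{thm.keys}, and Section~\ref{sec.examples} verifies the examples (i)--(v).
Sections~\ref{sec.affine} and~\ref{sec.simple} show that there are no others.
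Section~\ref{sec.cayley} treats the Cayley plane, and Section~\ref{sec.summary} completes the proofs of Theorem~\ref{thm.main} and Corollary~\ref{cor.main}.

\section{Lifts and keys}\label{sec.keys}

Let $M$ be a representation of a group $\hat G$ by monomial matrices that induces a transitive action on $X$.
Write $e_x$ for the standard basis, and define $\tau\colon\hat K\to\Sp(1)$ by $M(k)e_o=e_o\tau(k)$.
Suppose $A$ is Hermitian, has zero diagonal, and commutes with $M(\hat G)$.
Then $F(g):=e_o^*AM(g)e_o$ vanishes on $\hat K$, and
\begin{equation}\label{eq.F}
F(kgk')=\tau(k)F(g)\tau(k'),\qquad F(g^{-1})=\overline{F(g)}\qquad(g\in\hat G,\ k,k'\in\hat K).
\end{equation}
In the basis $\{M(g_x)e_o\}_{x\in X}$, the matrix $A$ has entries $F(g_x^{-1}g_y)$.

Our main example is the following.
Given a signature matrix $S$ and a transitive group $G\leq\Aut S$, let $\hat G$ be the group of \textbf{lifts}, that is, monomial matrices that commute with $S$ and induce members of $G$.
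We write $K$ and $L$ for the images of $\hat K$ and $\hat L$ in $G$.
After conjugating by a diagonal matrix, we may assume that $S$ is \textbf{normalized}, meaning $S_{ox}=1$ for all $x\neq o$.

\begin{lemma}\label{lem.lifts}
Let $S$ be normalized.
\begin{itemize}
\item[(a)] For $k\in\hat K$, we have $S_{kx,ky}=\tau(k)S_{xy}\overline{\tau(k)}$.
\item[(b)] If $S$ is not complex, then $\hat G\to G$ has kernel $\{\pm I\}$.
Hence $\tau$ induces a homomorphism $\rho\colon K\to\SO(3)$.
\item[(c)] If $S$ has entries in $\CC$, then $\Aut_\CC S$ has index at most $2$ in $\Aut S$.
If some entry is not real, then every lift has all its entries in $\CC$ or all its entries in $\CC\jj$.
\end{itemize}
\end{lemma}

\begin{proof}
Write a lift as $ge_x=e_{gx}\omega_x$, so that $\overline{\omega_x}S_{gx,gy}\omega_y=S_{xy}$.
If $g$ fixes $o$, then taking $x=o$ gives $\omega_y=\tau(g)$ for every $y$, and (a) follows.
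A diagonal lift is therefore a scalar that commutes with every entry of $S$.
If this scalar is not real, then the entries lie in a conjugate of $\CC$, which proves (b).

For (c), we have $\overline{\omega_o}S_{go,gx}S_{gx,gy}S_{gy,go}\omega_o=S_{xy}$ for $x,y\neq o$.
If some $S_{xy}$ is not real, then $\omega_o$ normalizes $\CC$, so it lies in $\CC$ or $\CC\jj$.
Each $\omega_x=S_{gx,go}\omega_o$ lies in the same set.
If $S$ is real, then $\omega_x=\pm\omega_o$, and dividing by $\omega_o$ gives a real lift.
\end{proof}

Since $\jj S\overline{\jj}$ is the entrywise conjugate of $S$ in (c), lifts with entries in $\CC\jj$ correspond to antiunitary symmetries.

\begin{proof}[Proof of Theorem~\ref{thm.keys}]
For (a), suppose $k_1wk_1'=k_2wk_2'$.
Then $h=k_2'k_1'^{-1}$ lies in $\hat L$ and $whw^{-1}=k_2^{-1}k_1$, so (K1) shows that $F_s$ is well defined.
Since $w^{-1}=w^{-2}w$, condition (K2) gives $F_s(g^{-1})=\overline{F_s(g)}$.
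Thus $S(\tau,s)$ is Hermitian, and it is a signature matrix when $|s|=1$.
It commutes with the monomial representation
\begin{equation}\label{eq.induced}
M(g)e_x=e_{gx}\,\tau(g_{gx}^{-1}gg_x),
\end{equation}
because $F_s$ satisfies~\eqref{eq.F}.

For (b), let $\hat G$ be the group of lifts and put $s=F(w)$.
Applying~\eqref{eq.F} to $wh=(whw^{-1})w$ and $w^{-1}=w^{-2}w$ gives (K1) and (K2).
Since $\hat G=\hat K\cup\hat Kw\hat K$, we have $F=F_s$.
The last claim in (b) is Lemma~\ref{lem.lifts}(b).

The same argument shows that $s\mapsto S(\tau,s)$ is a linear bijection from the keys onto the Hermitian matrices with zero diagonal that commute with~\eqref{eq.induced}.
If $S=S(\tau,s)$ with $|s|=1$, then $S^2-(n-1)I$ is such a matrix.
In (c), it is therefore a real multiple of $S$.
\end{proof}

If $s\neq0$ and $s'$ are keys, then $s^{-1}s'$ centralizes $\tau(\hat L)$ by (K1).
Consequently,
\begin{equation}\label{eq.dim}
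\dim\{\text{keys}\}\leq2\ \text{ if }\tau(\hat L)\not\subseteq\RR,
\qquad
\dim\{\text{keys}\}\leq1\ \text{ if }\tau(\hat L)\text{ is nonabelian}.
\end{equation}
Also, conjugating both $\tau$ and $s$ by a unit quaternion replaces $S(\tau,s)$ with an equivalent matrix.

\begin{lemma}\label{lem.extend}
Suppose $\pi\colon\hat G\to\Sp(1)$ is a homomorphism that extends $\tau$, and put $D=\operatorname{diag}(\pi(g_x))$.
\begin{itemize}
\item[(a)]
The map $s\mapsto DS(\tau,s)D^*$ is a linear bijection from the keys onto the Hermitian matrices $A$ with zero diagonal that satisfy $A_{gx,gy}=\pi(g)A_{xy}\overline{\pi(g)}$.
It sends $\pi(w)$ to $J-I$.
\item[(b)]
Let $\pi'$ be another extension, and put $v_x=\pi(g_x)\overline{\pi'(g_x)}$.
Then $\pi'(w)$ is sent to the matrix with off-diagonal entries $v_x\overline{v_y}$.
If $\sum_xv_x=0$, then the $v_x$ form a regular simplex.
\end{itemize}
\end{lemma}

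\begin{proof}
Conjugation by $D$ turns~\eqref{eq.induced} into $e_x\mapsto e_{gx}\pi(g)$.
Any extension $\pi'$ of $\tau$ gives a key $\pi'(w)$ with $S(\tau,\pi'(w))_{xy}=\overline{\pi'(g_x)}\pi'(g_y)$ for $x\neq y$.
Finally, $v_{gx}=\pi(g)v_x\overline{\pi'(g)}$, so the $v_x$ are equidistant by double transitivity.
\end{proof}

\section{Examples of doubly homogeneous lines}\label{sec.examples}

\begin{proposition}\label{prop.examples}
The matrices in (i)--(v) are signature matrices with the spectra in Table~\ref{table}.
Their automorphism groups are doubly homogeneous.
They are doubly transitive in (ii)--(v), and also in (i) when the values of $u$ lie in a plane through $0$.
\end{proposition}

\begin{proof}
(i)
Translations preserve $S$.
Let $\Gamma$ and $R$ be as in the definition of admissibility, with $R$ acting on the span of $u$.
If $R(g)$ extends to a rotation of $\operatorname{Im}\HH$, then $g\in\Aut S$, since rotations are conjugations.
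When the span has dimension at most $2$, this holds for every $g\in\Gamma$, and so $\Aut S$ is doubly transitive.
Otherwise it holds for one of $\pm g$, and so $\Aut S$ is doubly homogeneous.

Put $u(0)=0$ and $U_{xy}=u(x-y)$.
Then $(U^2)_{xy}=h(x-y)$, where $h(x)=\sum_zu(x-z)u(z)$.
Substituting $x-z$ for $z$ shows that $h(x)=\overline{h(x)}$.
Hence $h(x)=-\sum_zu(x-z)\cdot u(z)$, which is $\Gamma$-invariant and therefore constant on $\FF_q^\times$.
Since $h(0)=q-1$ and $UJ=0$, we get $U^2=qI-J$.
As $U$ has zero trace, the spectrum of $S=\cos\theta\,(J-I)+\sin\theta\,U$ follows.

(ii)
The entries are imaginary and change sign when $x$ and $y$ are swapped, so $S$ is Hermitian.
Since $\jj c=\overline c\jj$ for $c\in\CC$, rescaling the vectors in $X$ conjugates $S$ by a diagonal matrix.
Applying $g\in\operatorname{GL}(2,q)$ multiplies $S$ on the left by $\chi(\det g)$, which is the same as conjugating by a square root of $\chi(\det g)$.
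Thus $\operatorname{PGL}(2,q)\leq\Aut S$.
For $x\neq y$, the ratio $\det(x,z)/\det(z,y)$ takes each value in $\FF_q^\times$ once as $z$ ranges over $X\setminus\{x,y\}$.
Hence $(S^2)_{xy}=0$, and $S^2=qI$.

(iii)
The entries are unit quaternions because $\operatorname{Re}v_x\overline{v_y}=-1/(n-1)$.
Every even permutation of the simplex is induced by a member of $\SO(4)$, that is, by a map $v\mapsto lv\overline r$ with $l,r\in\Sp(1)$.
This map conjugates the entries of $S$ by $l$, so $A_n\leq\Aut S$.
For the spectrum, write $S=aJ+bvv^*-(a+b)I$, where the column $v=(v_x)$ is orthogonal to the all-ones vector.

(iv)
Put $C_{xy}=\sqrt5\,(v_x\cdot v_y)=\pm1$ for $x\neq y$ and $C_{xx}=0$.
Since $\sum_y(v_x\cdot v_y)v_y=2v_x$, we have $C^2=5I$.
The matrix $B_{xy}=C_{xy}v_x\overline{v_y}$ is equivalent to $C$, and the same identity shows that its row sums equal $\sqrt5$.
Its off-diagonal entries have real part $1/\sqrt5$.
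Thus $S=a(J-I)+bB$ is a signature matrix with the stated spectrum.
Finally, $B$ does not depend on the signs of the $v_x$, so the rotations of the icosahedron give automorphisms.
They are doubly transitive on the six axes.

(v)
For $n=7$ and $n=11$, respectively, $K$ is $S_4$ and $A_5$, the group $L$ is $C_2^2$ and $S_3$, and the stabilizer of $\{o,o'\}$ in $\PSL(2,n)$ is dihedral of order $8$ and $12$.
Since $\SL(2,n)$ has only one involution, $\hat K$ is binary octahedral or binary icosahedral, and it has two faithful representations in $\Sp(1)$ up to conjugacy.
Likewise, $\hat L$ and $\langle\hat L,w\rangle$ are dicyclic, and so they embed in $\Sp(1)$.
The group $\hat L$ has order $8$ or $12$, and its embedding is unique up to conjugacy.
Therefore $\tau|_{\hat L}$ extends to $\langle\hat L,w\rangle$, and the image of $w$ is a unit key.
By~\eqref{eq.dim} the keys form a line, and so $S$ has two eigenvalues by Theorem~\ref{thm.keys}(c).

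An eigenspace of quaternionic dimension $e$ is a self-dual complex representation of $\SL(2,n)$ of degree $2e$ in which $-1$ acts as $-1$.
The faithful irreducible characters have degrees $n\pm1$ and $(n+1)/2$, and those of degree $(n+1)/2$ are not real~\cite{ATLAS}.
Hence $e\geq(n-1)/2$ for both eigenspaces.
\end{proof}

\section{Affine symmetries}\label{sec.affine}

We begin with complex lines, for which any new example must have an affine group.

\begin{proposition}\label{prop.complex}
Suppose $S$ has complex entries, $G=\Aut S$ is doubly homogeneous, and $G^+=\Aut_\CC S$ is not doubly transitive.
Then $n=q\equiv3\bmod4$ is a prime power, and a complex monomial matrix conjugates $S$ to the matrix with off-diagonal entries $e^{\ii\theta\eta(x-y)}$ for some $\theta$.
\end{proposition}

\begin{proof}
The complex lifts form a central extension of $G^+$ by $\TT$.
When $V$ is a regular elementary abelian subgroup of $G^+$, we write $\hat V$ for its group of complex lifts.

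\emph{Case 1: $G^+$ is doubly homogeneous.}
By Proposition~\ref{prop.groups}(a), $G^+=V\rtimes G_0^+$ with $V=\FF_q$, where $q=p^m\equiv3\bmod4$.
In particular, $m$ is odd.
Since $G_0^+\leq\GamL(1,q)$ has odd order, its two orbits on $\FF_q^\times$ are the squares and the nonsquares.
Commutators in $\hat V$ define a $G_0^+$-invariant alternating form on $V$ over $\FF_p$.
Its radical is nonzero because $m$ is odd, and so it equals $V$ because $G^+$ is primitive.
Thus $\hat V$ is abelian, and $\TT$ has a complement in $\hat V$.

The complements form an affine space over $\operatorname{Hom}(V,\TT)$ on which $G_0^+$ acts.
We claim that $G_0^+$ fixes one of them.
If $q=3$, then $G_0^+=1$.
Otherwise $|G_0^+|\geq(q-1)/2>m$, so the cyclic normal subgroup $G_0^+\cap\FF_q^\times$ is nontrivial.
A generator fixes no nontrivial character of $V$, so it fixes exactly one complement.
This proves the claim.
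Choosing the $g_x$ in this complement gives $F(g_x^{-1}g_y)=f(x-y)$, where $f$ is $G_0^+$-invariant and $f(-x)=\overline{f(x)}$ by~\eqref{eq.F}.
Hence $f(x)=e^{\ii\theta\eta(x)}$.

\emph{Case 2: $G^+$ is not doubly homogeneous.}
We derive a contradiction.
Here $[G:G^+]=2$, so Proposition~\ref{prop.groups} shows that $G=V\rtimes G_0$ is doubly transitive and affine, with $V\leq G^+$.
The group $G_0^+$ has two orbits on $V\setminus\{0\}$, and each member of $G_0\setminus G_0^+$ swaps them.
In particular, $p$ is odd.
Each orbit is closed under negation, since $G^+$ is not doubly homogeneous.
Case (b) of Proposition~\ref{prop.hering} cannot hold, as the perfect transitive group $\SL(a,r)$ would lie in $G_0^+$.
Therefore $-1\in G_0$, and then $-1\in G_0^+$ because it preserves the orbits.

Let $t$ be the complex lift of the permutation $-1$ with $\tau(t)=1$.
Then $t^2=I$, and $t$ commutes with $\hat K$ by uniqueness.
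Each $x\in V$ has $p$ lifts in $\hat V$ of order dividing $p$, and they differ by $p$th roots of unity.
Since $p$ is odd, exactly one of them is inverted by $t$; call it $\hat x$.
By~\eqref{eq.F},
\[
F(\hat x)=F(t\hat xt)=F(\hat x^{-1})=\overline{F(\hat x)},
\]
so $F(\hat x)=\pm1$ for $x\neq0$.
Conjugation by $\hat K$ permutes these $\hat x$ transitively, so the sign is a constant $\epsilon$.

Write $\hat x^{-1}\hat y=\beta(x,y)\,\widehat{y-x}$ with $\beta(x,y)\in\TT$.
Then $\beta^p=1$, since commutators in $\hat V$ are central of order dividing $p$.
Conjugating by $t$ gives $\beta(x,y)^2=\hat x\hat y^{-1}\hat x^{-1}\hat y$.
Thus $\beta$ is an alternating bicharacter.
Its radical is $G_0$-invariant, so $\beta$ is trivial or nondegenerate.
Either way, its isometry group is transitive on $V\setminus\{0\}$.
With $g_x=\hat x$, the matrix $S$ has off-diagonal entries $\epsilon\beta(x,y)$, so this isometry group lies in $G^+$.
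Then $G^+$ is doubly transitive, a contradiction.
\end{proof}

\begin{proposition}\label{prop.affine}
Suppose $S$ is not complex and $G=\Aut S$ is doubly homogeneous and affine.
Then $S$ is equivalent to a matrix in (i) or (iii).
If $G$ is doubly transitive, then in (i) the values of $u$ lie in a plane through $0$.
\end{proposition}

\begin{proof}
Write $G=V\rtimes G_0$ with $V=\FF_p^m$, and let $\hat V$ be the preimage of $V$ in the double cover $\hat G$.

First suppose $p$ is odd.
Then $\hat V\cong V\times\{\pm I\}$, and the factor $V$ is normal in $\hat G$.
Choosing the $g_x$ in this factor gives $S_{xy}=f(x-y)$, where $f(-x)=\overline{f(x)}$ and $f(gx)=\rho(g)f(x)$ for $g\in G_0$.
(Rotations act on $\HH$ by fixing $\RR$.)
The group $\Gamma=\langle G_0,-1\rangle$ is transitive on $V\setminus\{0\}$, so $\operatorname{Re}f$ is constant.
Hence $f=\cos\theta+\sin\theta\,u$ with $\sin\theta\neq0$, where
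\[
u(-x)=-u(x),\qquad u(gx)=\rho(g)u(x)\quad(g\in G_0).
\]
If $G$ is not doubly transitive, then $\Gamma\leq\GamL(1,p^m)$ and $u$ is admissible.
Otherwise, we apply Proposition~\ref{prop.hering}.
In case (b), $\rho$ is trivial on the transitive group $\SL(a,r)$, and so $u$ is constant, which is impossible.
In the other cases $-1\in G_0$, and the rotation $\rho(-1)$ negates every $u(x)$.
It is therefore a half-turn, the values of $u$ lie in a plane, and $\rho(G_0)$ lies in the centralizer $\operatorname{O}(2)$ of $\rho(-1)$.
In case (c), it follows that $\rho(H)\leq\SO(2)$ is abelian, contrary to $\rho(-1)\neq1$.
Thus (a) holds, and $u$ is admissible.

Now suppose $p=2$, so that $G$ is doubly transitive.
The lifts of the nonzero members of $V$ all have the same square $\pm I$.
If it is $I$, then $F$ is real on $\hat V$ by~\eqref{eq.F}, and $S$ is equivalent to a real matrix.
So $\hat V$ has exponent $4$ and only one involution.
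Since $n\geq3$, this forces $\hat V\cong Q_8$ and $n=4$.

Replace $G$ by its subgroup $A_4$, so that $\hat G\cong\SL(2,3)$.
Then $\hat L=\{\pm I\}$ and $w^2=-I$, so the keys are the imaginary quaternions.
If $\rho$ were trivial, every off-diagonal entry of $S(\tau,s)$ would be $\pm s$, and $S$ would be complex.
So $\tau$ is faithful on $\hat K\cong C_6$, and we may assume its image lies in $\CC$.
It extends to a faithful representation $\pi\colon\hat G\to\Sp(1)$, and $\pi'=\ii\pi\overline{\ii}$ is a second extension.
The image of $\pi$ in $\SO(3)$ is a tetrahedral group with a $3$-fold axis along $\ii$ and a $2$-fold axis along $\pi(w)$.
These axes are neither parallel nor orthogonal, so $\pi(w)$ and $\pi'(w)$ span a plane that contains $\ii$.
Conjugating by a member of $\TT$ preserves $\tau$ and rotates $s$ into this plane.
Finally, the elements $v_x=\pi(g_x)\ii\overline{\pi(g_x)}\cdot\overline{\ii}$ sum to zero because the tetrahedral group fixes no nonzero vector.
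By Lemma~\ref{lem.extend}, $S$ belongs to (iii).
\end{proof}

\section{Almost simple symmetries}\label{sec.simple}

Throughout this section, $S$ is normalized and not complex, and $G\leq\Aut S$ is doubly transitive.
We use the fact that a finite subgroup of $\SO(3)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.
The following lemma eliminates most groups without reference to their covers or characters.

\begin{lemma}\label{lem.cyclic}
Suppose $N\trianglelefteq K$ is transitive on $X\setminus\{o\}$, the quotient $K/N$ is cyclic, and $\rho(N)=1$.
After conjugating $S$ by a unit quaternion, $\tau$ takes values in $\CC$ and $F$ takes values in $\CC\jj$.
Furthermore, $N$ has odd order, and no involution in $G$ fixes three points.
\end{lemma}

\begin{proof}
Since $K=NL$, we have $\tau(\hat L)=\tau(\hat K)$.
This group is abelian because $\rho(K)$ is cyclic, so we may assume it lies in $\CC$.
If it is real, then $F$ takes only the values $0$ and $\pm s$, and $S$ is complex.
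So it is not real, and then $s$ normalizes $\CC$ by (K1).
If $s\in\CC$, then $S$ is complex.
Hence $s\in\CC\jj$, and $F$ takes values in $\CC\jj$.

For distinct $x,y\neq o$, it follows that
\[
S_{xy}=F(g_x)F(g_x^{-1}g_y)F(g_y^{-1})\in\CC\jj,
\]
and in particular $S_{yx}=-S_{xy}$.
An involution $t\in K$ swaps some pair $x,y$, so Lemma~\ref{lem.lifts}(a) gives $\rho(t)S_{xy}=-S_{xy}$.
Thus $t\notin N$, and $\rho(t)$ is the half-turn about $\ii$.
This half-turn negates $\CC\jj$, so by Lemma~\ref{lem.lifts}(a) again, $t$ cannot fix two points of $X\setminus\{o\}$.
\end{proof}

\begin{proposition}\label{prop.simple}
If $S$ is not complex and $\Aut S$ is doubly transitive and almost simple, then $S$ is equivalent to a matrix in (ii), (iii), (iv) or (v).
\end{proposition}

\begin{proof}
Take $G$ from the list in Proposition~\ref{prop.groups}(b).
We may omit $A_5$ and $A_6$, since they contain the doubly transitive groups $\PSL(2,4)$ and $\PSL(2,5)$, respectively.
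The structure of the point stabilizers used below is standard; see \cite[Section~7.7]{DM} and~\cite{ATLAS}.

We will repeatedly use one observation.
If $G\cong\PSL(2,r)$ with $r\geq5$ odd, then $\hat G$ is $G\times\{\pm I\}$ or $\SL(2,r)$.
If $|K|$ is even and $\rho$ is faithful, then $\tau$ embeds $\hat K$ in $\Sp(1)$, which has only one involution, and so $\hat G\cong\SL(2,r)$.

\smallskip
\emph{Step 1: Stabilizers that are nearly simple.}
Let $G$ be $A_n$ with $n\geq7$, $\Sp(2m,2)$, $A_7$ on $15$ points, a Mathieu group, $\operatorname{HS}$ or $\operatorname{Co}_3$.
Then $K$ has a nonabelian simple subgroup $N\not\cong A_5$ of index at most $2$, and so $\rho(N)=1$.
This subgroup is transitive on $X\setminus\{o\}$: when the index is $2$, either $n-1$ is odd or $N$ is $\PSL(2,9)$ on $10$ points.
Since $|N|$ is even, Lemma~\ref{lem.cyclic} gives a contradiction.

If $G$ is $\PSL(2,11)$ on $11$ points, then $K\cong A_5$.
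Lemma~\ref{lem.cyclic} shows that $\rho$ is nontrivial, hence faithful, and $S$ belongs to (v).

\smallskip
\emph{Step 2: $G=\PSL(m,q)$ with $m\geq3$.}
The transvections with center $o$ form a minimal normal subgroup $Q\cong\FF_q^{m-1}$ of $K$.
If $\rho(Q)\neq1$, then this noncyclic elementary abelian group embeds in $\SO(3)$, and so $(m,q)=(3,2)$.
Then $Q$ is the unique minimal normal subgroup of $K\cong S_4$, so $\rho$ is faithful and $S$ belongs to (v).

Suppose instead that $\rho(Q)=1$, and take a nontrivial $h\in Q$ whose axis contains $o'$.
Then $h\in L$, and (K1) gives $\rho(whw^{-1})=1$.
This conjugate has center $o'$, so it induces a transvection on $\FF_q^m/o$.
The conjugates of a transvection generate $\SL(m-1,q)$, so $\ker\rho$ contains $N=Q\rtimes\SL(m-1,q)$.
This contradicts Lemma~\ref{lem.cyclic}.

\smallskip
\emph{Step 3: Ree groups.}
Here the involutions are all conjugate, a Sylow $2$-subgroup is $C_2^3$, and $|K|\equiv2\bmod4$.
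No extension of $C_2^3$ by $\{\pm I\}$ has only one involution, so involutions of $G$ lift to involutions of $\hat G$.
These are sent by $\tau$ to $\pm1$ when they lie in $\hat K$.
Hence $\rho(K)$ has odd order and is cyclic, so $\tau(\hat K)$ lies in a conjugate of $\CC$.
We may choose $w$ to be an involution, and then $s$ is real by (K2).
Thus $S$ is complex, a contradiction.

\smallskip
\emph{Step 4: $G=\PSL(2,q)$, $\PSU(3,q)$ or $\operatorname{Sz}(q)$.}
Here $K=Q\rtimes L$, where $Q$ is a $p$-group that is regular on $X\setminus\{o\}$ and $L$ is cyclic.
Moreover, $L$ acts irreducibly on the Frattini quotient of $Q$, which has order $q$, $q^2$ or $q$, respectively.

Suppose $\rho(Q)=1$.
By Lemma~\ref{lem.cyclic}, $q$ is odd and no involution fixes three points.
In $\PSU(3,q)$ with $q$ odd, an involution fixes $q+1$ points, so $G=\PSL(2,q)$.
The lemma also gives $s\in\CC\jj$, so $\tau(w^2)=s^2=-1$ for every choice of $w$.
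Therefore $\hat G$ does not split, and $\hat G\cong\SL(2,q)$.
Let $e\in\FF_q^2$ span $o$, and define $\alpha\colon\hat K\to\FF_q^\times$ by $ke=\alpha(k)e$.
Then $\tau=\chi\circ\alpha$ for a character $\chi$ with $\chi(-1)=-1$.
Choose $w$ with $\det(e,we)=1$.
For $g=kwk'$, we have $\det(e,ge)=\alpha(k')/\alpha(k)$, and so
\[
F(g)=\chi(\alpha(k))\,s\,\chi(\alpha(k'))=\overline{\chi}(\det(e,ge))\,s.
\]
Conjugating by a member of $\TT$ moves $s$ to $\jj$, and $S$ belongs to (ii).

Now suppose $\rho(Q)\neq1$.
By irreducibility, $\rho(Q)$ has the same Frattini quotient as $Q$.
Since $\rho(Q)$ is cyclic or dihedral, this quotient has order $p$ or $4$.
Hence $G=\PSL(2,q)$ with $q=4$ or $q$ prime.
Then $Q$ is the unique minimal normal subgroup of $K$, so $\rho$ is faithful.
If $q$ is prime, the normalizer of $\rho(Q)$ in $\SO(3)$ acts on it by $\pm1$, so $(q-1)/2=|L|\leq2$.
Thus $q\in\{4,5\}$, and in both cases $\hat G\cong\SL(2,5)$.
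This group has two inequivalent faithful representations $\pi,\pi'$ in $\Sp(1)$.
Since $\hat L$ is cyclic of order $6$ or $4$, the space of keys has dimension at most $2$ by~\eqref{eq.dim}.

If $n=5$, then $\hat K\cong\SL(2,3)$ has just one faithful representation in $\Sp(1)$ up to conjugacy.
So we may assume that both $\pi$ and $\pi'$ extend $\tau$.
In Lemma~\ref{lem.extend}(b), the sum $\sum_xv_x$ intertwines $\pi'$ with $\pi$, and so it vanishes.
The matrices $J-I$ and $vv^*-I$ are then linearly independent, so they span the space in Lemma~\ref{lem.extend}(a).
Thus $S$ belongs to (iii).

If $n=6$, then $\hat K$ is dicyclic of order $20$.
Its two faithful representations in $\Sp(1)$ are distinguished by their real parts at an element of order $5$, and they are the restrictions of $\pi$ and $\pi'$.
So we may assume that $\pi$ extends $\tau$.
Then $X$ is identified with the six $5$-fold axes of the icosahedral group $\pi(\hat G)/\{\pm1\}$.
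The space in Lemma~\ref{lem.extend}(a) contains $J-I$ and the matrix $B$ from the proof of Proposition~\ref{prop.examples}, and so it is spanned by them.
Thus $S$ belongs to (iv).
\end{proof}

\section{The Cayley plane}\label{sec.cayley}

Let $\Alb$ be the $27$-dimensional Jordan algebra of Hermitian $3\times3$ octonionic matrices.
The points of $\OP$ are the primitive idempotents of $\Alb$, and the compact group $F_4=\Aut\Alb$ is its isometry group.
A set of $n$ equidistant points is a \textbf{tight simplex} if its sum is a scalar.
Tight simplices are optimal codes~\cite[Section~2]{CKM}.
We write $\Alb^G$ for the fixed subalgebra of $G\leq F_4$.

We need the following facts.
See~\cite{Ada} for (F1) and (F2), \cite{CW} for (F3) and (F5), and \cite{Ale,Gri} for (F4).
(The last three are usually stated for $F_4(\CC)$, whose finite subgroups are the same up to conjugacy.)
\begin{itemize}
\item[(F1)]
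The stabilizer of a point is $\Spin(9)$.
It splits $\Alb$ into modules of dimensions $1$, $1$, $9$ and $16$, and it acts as $\SO(9)$ on the sphere $S^8$ of points orthogonal to the given point.
\item[(F2)]
For a maximal torus $T$, the algebra $\Alb^T$ is spanned by three orthogonal points.
The nonzero weights of $\Alb$ are the $24$ short roots, each with multiplicity one.
They may be identified with the units of the Hurwitz order, which is then the character lattice, and the Weyl group $W$ is their full symmetry group.
They fall into three sets of eight, which $W$ permutes as it does the three points.
The order of each element of $W$ divides $8$ or $12$.
\item[(F3)]
On $\Alb$, an involution has trace $3$ or $-5$, and an element of order $3$ has trace $0$ or $9$.
\item[(F4)]
Up to conjugacy, there is one subgroup $C_3^3$ that lies in no torus.
Its normalizer is $C_3^3\rtimes\SL(3,3)$, with the natural action.
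\item[(F5)]
There is a subgroup $\PSL(2,17)$ that lies in no proper closed subgroup of positive dimension.
\end{itemize}

A non-scalar member of $\Alb$ has a simple eigenvalue, whose spectral idempotent is a point.
Thus a group fixes a point of $\OP$ whenever it fixes a non-scalar member of $\Alb$.

\begin{lemma}\label{lem.cayley exists}
There are doubly homogeneous tight simplices in $\OP$ of sizes $13$, $18$, $25$ and $27$.
\end{lemma}

\begin{proof}
It suffices to find $G\leq F_4$ having a doubly homogeneous action of degree $n$, with stabilizer $K$, such that $\dim\Alb^G=1<\dim\Alb^K$.
Indeed, $K$ then fixes a point that $G$ does not.
Since $K$ is maximal in $G$, the orbit of this point has size $n$, and its sum lies in $\Alb^G$.

For $n=18$, take $G$ from (F5).
It fixes no point, so $\dim\Alb^G=1$.
Its nontrivial irreducible degrees are $9$, $16$, $17$ and $18$, so $\Alb$ splits as $1+9+17$.
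A Borel subgroup $K$ fixes a vector in the Steinberg module of degree $17$.

For $n=27$, let $E$ be the group in (F4).
Its $26$ nontrivial characters are permuted transitively by $\SL(3,3)$, so each occurs once in $\Alb\otimes\CC$, and $\dim\Alb^E=1$.
Let $K\leq\SL(3,3)$ have order $13$.
Then $K$ acts on $E\cong\FF_{27}$ as the group of squares, so $G=E\rtimes K$ is doubly homogeneous on $E$.
Since $K$ has two regular orbits on the nontrivial characters, $\dim\Alb^K=3$.

For $n=13$, let $p=13$ and let $\Gamma\leq W$ be generated by a Coxeter element, whose characteristic polynomial is $x^4-x^2+1$.
For $n=25$, let $p=5$ and let $\Gamma\leq W$ consist of left multiplications by the Hurwitz units.
In both cases $|\Gamma|=n-1$, the group $\Gamma$ is irreducible over $\mathbb{Q}$, and $\det(1-g)\in\{1,4,9,16\}$ for each $g\neq1$ in $\Gamma$.
Elements of orders $3$ and $4$ give the values $9$ and $4$.

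Write $T=(\Lambda\otimes\RR)/\Lambda$.
Since $\Gamma$ acts freely on $S^3$, its Tate cohomology has period $4$ \cite[Section~VI.9]{Bro}.
Therefore $H^2(\Gamma,T)\cong H^3(\Gamma,\Lambda)\cong\hat H^{-1}(\Gamma,\Lambda)$, which is a subgroup of the coinvariants $\Lambda_\Gamma$.
These are annihilated by every $\det(1-g)$, so they vanish.
Hence $\Gamma$ lifts to a subgroup $K\cong\Gamma$ of the normalizer of $T$.

The $p$-torsion of $T$ has a $\Gamma$-invariant subgroup $E$ of order $n$.
This is because $x^4-x^2+1$ splits modulo $13$, and because the Hurwitz order modulo $5$ is the ring of $2\times2$ matrices over $\FF_5$.
Since $p\nmid\det(1-g)$ for $g\neq1$, the group $\Gamma$ is regular on the nonidentity elements of $E$.
Thus $G=E\rtimes K$ is doubly transitive on $E$.

If a short root were trivial on $E$, then so would be its $\Gamma$-orbit, which contains four independent short roots.
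The Hurwitz order has covolume $1/2$, so by Hadamard's inequality these four generate a subgroup of index at most $2$.
As $p$ is odd, this is impossible, and so $\Alb^E=\Alb^T$.
An element of order $3$ in $\Gamma$ acts freely on the short roots, so it cannot preserve a set of eight.
It therefore cycles the three points in $\Alb^T$, and $\dim\Alb^G=1$.
Finally, $K$ permutes the nonzero weight spaces freely, so $\dim\Alb^K>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cayley}]
For $n\leq10$, take a regular simplex in the sphere $S^8$ of (F1), on which $\SO(9)$ induces at least $A_n$.
The other four sizes occur by Lemma~\ref{lem.cayley exists}.

Conversely, let $X\subset\OP$ be doubly homogeneous with $n>10$, and let $G$ be its stabilizer in $F_4$.
The points of $X$ have a common inner product $\alpha\in(0,1)$, so their Gram matrix $(1-\alpha)I+\alpha J$ is nonsingular.
Hence they are linearly independent, and $n\leq27$.
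The Jordan algebra that they generate is simple, since no two of them are orthogonal.
We apply the classification of simple Euclidean Jordan algebras~\cite[Chapter~V]{FK}.
If the algebra has rank $2$, then it lies in a copy of the $10$-dimensional algebra of Hermitian $2\times2$ octonionic matrices, contrary to $n>10$.
If it consists of the Hermitian $3\times3$ matrices over $\RR$, $\CC$ or $\HH$, then $X$ gives doubly homogeneous lines in $\HH^3$.
In that case $n\leq9$, by a dimension count for complex lines and by Corollary~\ref{cor.main}(b) for the others.
So $X$ generates $\Alb$, and $G$ acts faithfully on $X$.

We now go through the groups in Proposition~\ref{prop.groups} with $11\leq n\leq27$.
Conjugate elements of $T$ are conjugate under $W$.
So if an element of prime order $p$ is conjugate to its $k$th power, then the order of $k$ modulo $p$ divides $8$ or $12$.
Hence $F_4$ contains none of the Frobenius groups $11{:}5$, $17{:}16$, $19{:}9$ and $23{:}11$.
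This excludes $A_n$, the Mathieu groups, $\PSL(2,q)$ with $q\in\{11,19,23\}$, and the affine groups of degrees $11$, $17$, $19$ and $23$.
Next, a subgroup $C_2^4$ whose involutions all have trace $t$ has a fixed space of dimension $(27+15t)/16$, which is impossible by (F3).
This excludes $\PSL(2,16)$, $\PSL(3,4)$, and the affine groups of degree $16$.

Three more groups are excluded by (F3) and their character tables~\cite{ATLAS}.
Write $\Alb=\RR^X\oplus Y$, where $\RR^X$ is the span of $X$.
\begin{itemize}
\item
For $A_7<\PSL(4,2)$ on $15$ points, the real module $Y$ has dimension $12$, so its constituents have degree $1$ or $6$.
An involution then has trace at least $4$ on $Y$, and hence on $\Alb$.
\item
For $\PSL(2,25)$ on $26$ points, $Y$ is trivial, and an element of order $3$ has trace $3$ on $\Alb$.
\item
For $\PSL(2,13)$ on $14$ points, $Y$ splits as $13$, $12+1$, $7+6\cdot1$ or $13\cdot1$.
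In the first two cases, an element of order $3$ has trace $3$ on $\Alb$.
In the last two, an involution has trace $7$ or $15$.
\end{itemize}
What remains is $\PSL(3,3)$ on $13$ points, $\PSL(2,17)$ on $18$ points, and the affine groups of degrees $13$, $25$ and $27$.

Suppose $X$ is not tight.
Then $G$ fixes a point, and so $G\leq\Spin(9)$.
By double homogeneity, $\RR^X$ has an irreducible real constituent of dimension $n-1$, so (F1) forces $n=13$.
Then $G$ contains $13{:}12$ or $\PSL(3,3)$.
In either group, an element of order $13$ acts trivially in every representation of degree less than $12$.
This contradicts the fact that $\Spin(9)\to\SO(9)$ has a kernel of order $2$.

Finally, let $n=27$.
Then $X$ is a basis of $\Alb$, so the translation subgroup $E\leq G$ fixes only scalars and lies in no torus.
By (F4), we may assume that $G\leq E\rtimes\SL(3,3)$.
Since $|G|$ is divisible by $\binom{27}{2}=27\cdot13$, we may also assume that $G$ contains a prescribed subgroup $K\leq\SL(3,3)$ of order $13$.
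Then $K$ fixes exactly one point $P\in X$, and $X$ is the $E$-orbit of $P$.
Since $K$ lies in a torus and $\dim\Alb^K=3$, it fixes exactly three points of $\OP$ by (F2).

Identify the characters of $E$ with $\FF_{27}$, and let $t\in\SL(3,3)$ be the Frobenius map, which normalizes $K$.
It fixes only the characters $0$, $1$ and $-1$, and it acts on the corresponding weight spaces by $1$, $\zeta$ and $\overline\zeta$, where $\zeta^3=1$.
Its trace on $\Alb$ is $1+\zeta+\overline\zeta$, so $\zeta\neq1$ by (F3).
Since $1$ and $-1$ lie in different $K$-orbits, $t$ has the eigenvalues $1$, $\zeta$ and $\overline\zeta$ on $\Alb^K$ as well.
Hence $t$ cycles the three points fixed by $K$, and their $E$-orbits are isometric.
This proves uniqueness.
Moreover, $t\notin G$ because $t$ moves $P$.
Every subgroup of $\SL(3,3)$ that properly contains $K$ also contains $t$~\cite{ATLAS}, and so $G=E\rtimes K$.
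\end{proof}

\section{Summary and remaining proofs}\label{sec.summary}

Together with~\cite{Tay,DK,IM2}, Theorem~\ref{thm.main} lists every doubly homogeneous subset of a real, complex or quaternionic projective space, with respect to its full isometry group.
The families in this list overlap, and we have not determined all equivalences among them.
In the Cayley plane our answer is less complete.
Theorem~\ref{thm.cayley} gives every possible size, but it identifies the configuration only when $n=27$.
Describing the configurations of the other sizes is a natural next problem.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The matrices in (0) have doubly transitive automorphism groups by definition, and Proposition~\ref{prop.examples} treats the rest of the list.
Conversely, suppose $\Aut S$ is doubly homogeneous.
If $S$ is complex, then by Proposition~\ref{prop.complex} it belongs to (0), or to (i) with $u=\eta\ii$.
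Otherwise, Propositions~\ref{prop.affine} and~\ref{prop.simple} apply.
In each case, the values of $u$ lie in a plane when $\Aut S$ is doubly transitive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
The first claim in (a) is Proposition~\ref{prop.complex}.
Here $\sin\theta\neq0$, since $\pm(J-I)$ is doubly transitive.
By Table~\ref{table}, there are two eigenvalues exactly when $\tan\theta=\pm\sqrt q$.
If $\cos\theta<0$, the Gram matrix then has off-diagonal entries $(-1\pm\ii\sqrt q\,\eta(x-y))/(q-1)$, which describes the Paley ETF.
Replacing $S$ by $-S$ gives its Naimark complement.

For (b), we may assume $n>d$.
If $d=1$, then $S$ is equivalent to $J-I$, which is complex.
For $d>1$, Table~\ref{table} gives $d\geq(n-1)/2$, except when the least eigenvalue in (iv) has multiplicity $4$.
In that case $(d,n)=(2,6)$.
For the last claim, take $u=\chi\jj$ in (i), with $\tan\theta=\sqrt q$ and $\cos\theta<0$.
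This is a doubly transitive ETF with $n=q$ and $d=(q-1)/2$.
If $q\equiv1\bmod4$ and this ETF were complex, then by (a) it would appear in \cite[Theorem~1.3]{IM2}.
No entry of that list has $n=2d+1$.
\end{proof}

\end{document}
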